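\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bM}{\overline{\mathbf{M}}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\oC}{\overline{\mathcal{C}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
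\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stable models of elliptic surfaces]
{Stable models of elliptic surfaces from a Zariski decomposition on the base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of La Nave's stable reduction theorems for elliptic
surfaces with a section, including the description of the components of the
limit and of their toric gluing. The stable model is written down at once, as
the Proj of a ring built from sections of the divisors $K+sL$ on the family of
base curves, where $L$ is the divisor of the Weierstrass equation. The Zariski
decomposition of these divisors has a closed formula, from which the limit can
be read. The construction uses no twisted stable maps, no flips and no minimal
model program for threefolds.
\end{abstract}

\maketitle

\section{Introduction}

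\subsection{Description of the problem}

Let $R$ be a discrete valuation ring of residue characteristic zero, with
uniformizer $t$, and let $\eta$ be the generic point of $\Delta=\Spec R$. As in
\cite{LN}, we start from an elliptic surface over $\eta$ in Weierstrass form:
\[
\cW_\eta:\ y^2=x^3+ax+b,\qquad
a\in H^0(\cC_\eta,4L_\eta),\quad b\in H^0(\cC_\eta,6L_\eta).
\]
Here $\cC_\eta$ is a smooth projective geometrically connected curve of genus
$g$, the divisor $L_\eta$ has degree $d$, and $a,b$ are rational functions, not
both zero. We write $\cQ_\eta$ for the section at infinity and $j=[a^3:b^2]$ for
the map to the coarse moduli space $\bM_{1,1}\simeq\PP^1$. The equation need not
be minimal, and its general fibre may be a nodal cubic.

\begin{definition}\label{stable}
Let $\cX\to\cB$ be a morphism of flat projective $\Delta$-schemes of relative
dimensions $2$ and $1$, with a section $\cQ$. Assume that the geometric fibres of
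$(\cX,\cQ)$ over $\Delta$ are semi-log-canonical (slc) and that $K_\cX+\cQ$ is
$\QQ$-Cartier. We have a {\bf stable pair} if $K_\cX+\cQ$ is ample. Given also a
morphism $j:\cB\to\bM_{1,1}$, we have a {\bf stable triple} if
$K_\cX+\cQ+3j^*\cO(1)$ is ample. Leaving out $\cB$ and $\cQ$ gives the notion of
a {\bf family of stable surfaces}.
\end{definition}

The problem is to extend $\cW_\eta$ to a stable pair or triple after a finite
base change, and to say what the central fibre is. When $g\le1$ the pair
$(\cW_\eta,\cQ_\eta)$ is not stable, and one asks the same question for the
surface obtained by contracting $\cQ_\eta$.

\subsection{Previous work}

Stable limits of surfaces exist by the general theory of
Koll\'ar--Shepherd-Barron and Alexeev \cite{KSB,A}. The explicit answer for
elliptic surfaces is due to La Nave \cite[Theorems 8.1.1, 8.2.1, 8.3.1 and
8.4.2]{LN}. That proof takes an Abramovich--Vistoli limit \cite{AV}, restores the
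cuspidal fibres by an extension lemma, and performs a sequence of contractions
and toric flips, checking positivity on each kind of component. Ascher--Bejleri
\cite{AB} and Inchiostro \cite{I} extended the method to weighted fibres and
sections, and \cite{BFHIMZ} turns it into an algorithm on trees when $g=0$. All
of these works use La Nave's flip.

The closest simplification is that of Inchiostro--Zhao \cite{IZ}. They avoid the
flip by means of quasimaps and a general theorem of Inchiostro--Svaldi--Zhao
\cite{ISZ}, which lifts a minimal model program from the base to the total space.
Their section has a small coefficient. In that range the pseudoelliptic
components, which are the main feature of La Nave's theorems, do not occur.

Several ideas below come from elsewhere. Doing the birational geometry on the
base, and dividing by $y\mapsto-y$, both appear in \cite{ISZ,IZ}.
Proposition~\ref{prestable} is the usual passage from stable maps to
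$\varepsilon$-stable quasimaps \cite{T,CKM}, with $\varepsilon=1/12$. Our function
$P(s)$ is an analogue of the divisorial polytopes of Ilten--S\"u\ss{} \cite{IS},
and its affine charts are of the kind studied by Altmann--Hausen \cite{AH}. The
classification of the limits, and the names of their components, are La Nave's.
The contribution of this note is the direct computation of the log-canonical ring
and of its Proj.

\subsection{The strategy}

Consider pairs with $g\ge2$. We extend the equation over a family of nodal curves
$\cC$, and obtain a threefold $\cW$ with section $\cQ$. Put $e_{2n}=x^n$,
$e_{2n+3}=x^ny$ for $n\ge0$, and $e_1=0$. Then
\[
H^0\bigl(\cW,m(K_\cW+\cQ)\bigr)=\bigoplus_{i=0}^m H^0(\cC,mK_\cC+iL)\,e_{m-i}.
\]
So everything depends on the divisors $K_\cC+sL$, for $0\le s\le1$, on the
\emph{surface} $\cC$. Their positive parts are
\[
P(s)=K_\cC+sL-\sum_T \max(0,\,1-s\,L\cdot T)\,\ell_T\,T,
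\]
where $T$ runs over the rational tails of $\cC_0$ and $\ell_T$ is the thickness of
the node at which $T$ is attached. This formula gives finite generation. Its
one-sided derivatives give the affine charts of the Proj, and these are \'etale
locally toric wherever the Proj differs from $\cW$. Ampleness is automatic, and
there is no induction on threefolds. Triples and the cases $g\le1$ are covered by
the same computation.

\subsection{The result}

The theorems are stated in Section~\ref{theorems}. In outline, $\cB$ is the stable
model of the base curve, or of the map $j$ in the case of triples. Over each
component of $\cB_0$ lies a {\bf log-standard} surface, which is a toric blow-up
of a Weierstrass surface with some twisted fibres. The other components are
{\bf pseudoelliptic}: they are log-standard surfaces over $\PP^1$ with the section
contracted. Those of {\bf type II} form chains over the nodes of $\cB_0$, and
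those of {\bf type I} form trees. The gluing is given by explicit cones.

For the contracted surfaces with $g=0$, the trees grow from one or two central
pseudoelliptic surfaces. For $g=1$ they grow from a surface with a simple elliptic
singularity or a degenerate cusp. A few side clauses of the statements in
\cite{LN} cannot hold as printed; Remark~\ref{printed} lists the corrections.

\section{Preliminaries}

Canonical divisors and ampleness are relative to $\Delta$. Components of central
fibres are always meant geometrically. For a $\QQ$-divisor $D$, we let $H^0(D)$
consist of $0$ and the rational functions $f$ with $\dv f+D\ge0$. We write
$r_+=\max(r,0)$.

\subsection{Semi-log-canonical singularities}\label{slc}

We follow \cite{K1}. Take a reduced $S_2$ surface which is nodal in codimension
one, with $mK$ Cartier. It is slc if and only if the local generators of $\cO(mK)$
are {\bf logarithmic}, meaning that they have poles of order at most $m$ at all
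divisorial valuations centred on the surface. This can be tested after a finite
extension of function fields, which multiplies $m+\ord(\omega)$ by the
ramification index.

We use the separatedness of the moduli of stable pairs
\cite{KSB,A}, \cite[\S2.4]{K2}, and only for uniqueness.

\begin{theorem}\label{separated}
An isomorphism between the generic fibres of two stable families, of any of the
kinds in Definition~\ref{stable}, extends uniquely to the total spaces.
\end{theorem}

Triples reduce to pairs here by adding to the boundary the preimages of three
general points of $\bM_{1,1}$.

\subsection{Families of nodal curves}\label{curves}

A {\bf nodal model} is a flat projective extension $\cC\to\Delta$ of $\cC_\eta$
with nodal central fibre. A node with \'etale local equation $uv=t^\ell$ has
{\bf thickness} $\ell$. The surface $\cC$ is normal and $\QQ$-factorial. The
intersection form on the components of $\cC_0$ is negative semidefinite, with
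kernel spanned by $\cC_0$. A smooth rational component that meets the rest in one
point (resp.\ two points) can be contracted to a smooth point (resp.\ a node) of
another nodal model. We use the same letter for a divisor and for its image under
such a contraction.

We need two more standard facts.
\begin{enumerate}
\item[(a)] After a finite extension of $R$, there is a nodal model on which a
given map $\cC_\eta\to\PP^1$ is regular, and on which finitely many given points
extend to disjoint sections that avoid the nodes. This is stable reduction for
pointed maps \cite{FP}.
\item[(b)] If $D_1,D_2$ are semiample $\QQ$-divisors, then
$\bigoplus_{p,q\ge0}H^0(pD_1+qD_2)$ is a finitely generated $R$-algebra, and so is
its part supported on a sublattice. This is Zariski's lemma; see
\cite[Lemma 2.8]{HK}.
\end{enumerate}

\subsection{Toric varieties}\label{toric}

Our toric surfaces have characters $t^\alpha u^\beta$ and our toric threefolds have
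characters $t^\alpha u^\beta z^n$. They are pulled back from the $t$-line to
$\Delta$. The contractions above are toric, \'etale locally on the target:
\begin{enumerate}
\item[(a)] A rational curve that is attached at one node of thickness $\ell$ comes
from blowing up $(u,t^\ell)$, for a suitable coordinate $u$. This inserts the ray
$(1,\ell)$ in $\langle(1,0),(0,1)\rangle$.
\item[(b)] A node has cone $\langle(1,0),(1,\ell)\rangle$. A model with a chain of
rational curves over the node is dominated by the minimal resolution, so it is
given by rays $(1,c_i)$ with $0=c_0<\dots<c_{r+1}=\ell$. The local class group of
the node is generated by a branch. Hence, over the node, every divisor is
equivalent to an invariant one.
\end{enumerate}

Let $D=\sum\lambda_iD_i$ be an invariant divisor on a toric surface with rays
$v_i$. Then $H^0(nD)$ is spanned by the $t^\alpha u^\beta$ with
$(\alpha,\beta,n)\cdot(v_i,\lambda_i)\ge0$ for all $i$. Thus
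\begin{equation}\label{cone}
\bigoplus_{n\ge0}H^0(nD)z^n\ \text{ is the ring of the cone spanned by }
(0,0,1)\text{ and the }(v_i,\lambda_i).
\end{equation}
Changing $D$ in its linear equivalence class only rescales $z$. In particular
$\bV(D)=\Spec_\cC\bigoplus_{n\ge0}\cO(nD)z^n$ is \'etale locally toric for every
Weil divisor $D$ on a nodal model.

A toric variety is normal and Cohen--Macaulay, and its invariant prime divisors
are normal. It is log-canonical with respect to any reduced invariant divisor $D$
such that $K+D$ is $\QQ$-Cartier \cite{CLS}.

\section{Weierstrass forms and prestable reduction}

\subsection{The generic fibre}\label{generic}

For a Weierstrass equation over a smooth curve, let $\nu_p$ be the smaller of the
orders of vanishing at $p$ of $a^3$ and $b^2$, as sections of $\cO(12L)$. The
following criterion is known \cite[\S3.2]{LN}. It takes only one substitution.

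\begin{lemma}\label{twelve}
A Weierstrass surface $W$, or equivalently the pair $(W,Q)$, is slc if and only
if $\nu_p\le12$ for all $p$.
\end{lemma}

\begin{proof}
The section is smooth and lies in the smooth locus. The surface is Gorenstein and
nodal in codimension one. Let $u$ be a coordinate at $p$ and put $\nu=\nu_p$. The
substitution $u=\tau^{12}$, $x=\tau^{2\nu}x'$, $y=\tau^{3\nu}y'$ gives a
Weierstrass surface $W'$ whose fibre $F'$ at $\tau=0$ is smooth or nodal. The
generator of $\omega_W$ becomes
\[
du\wedge\frac{dx}{y}=12\,\tau^{12-\nu}\,\frac{d\tau}{\tau}\wedge\frac{dx'}{y'} .
\]
The pair $(W',F')$ is slc, since $W'$ is locally smooth over its base or of the
form $\xi_1\xi_2=\tau^c$ or $\xi_1\xi_2=0$. So the generator
$\frac{d\tau}{\tau}\wedge\frac{dx'}{y'}$ of $\omega_{W'}(F')$ is logarithmic. It
has a simple pole along $F'$. Hence the left side is logarithmic exactly when
$\nu\le12$.
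\end{proof}

Put $\epsilon=0$ for pairs and $\epsilon=3$ for triples. On $\cC_\eta$, and on any
nodal model (with $j$ regular if $\epsilon=3$), let $H$ be a divisor in the class
$K+\epsilon j^*\cO(1)$. Its degree is $h=2g-2+\epsilon\deg j$.

Let $\pi$ be the projection. Since
$K_{\cW_\eta}=\pi^*(K_{\cC_\eta}+L_\eta)$ \cite{M}, the divisor of
Definition~\ref{stable} is $\pi^*H+(\cQ_\eta+\pi^*L_\eta)$. The second summand is
$\pi$-ample and nef, and has degree zero on $\cQ_\eta$. So the sum is ample if and
only if $h>0$. Formula \eqref{ring} below shows that it is not big if $h+d\le0$.

From now on we assume that $\cW_\eta$ is slc and that $h+d>0$. If $h\le0$ then
$\epsilon\deg j=0$, so we may take $\epsilon=0$. This leaves three cases, in each
of which we fix a number $s_0$:
\[
\begin{array}{lll}
\text{stable case:} & h>0, & s_0=0;\\
\text{rational case:} & \epsilon=0,\ g=0,\ d\ge3,\qquad & s_0=2/d;\\
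\text{elliptic case:} & \epsilon=0,\ g=1,\ d\ge1, & s_0=0.
\end{array}
\]

\subsection{Prestable reduction}

\begin{proposition}\label{prestable}
After a finite extension of $R$, there are a nodal model $\cC$, with $j$ regular
if $\epsilon=3$, and a Weil divisor $L$ extending $L_\eta$, such that:
\begin{enumerate}
\item $12L$ is Cartier and $a^3,b^2\in H^0(\cC,12L)$;
\item the common zeros of these sections on $\cC_0$ are finitely many smooth
points, and they have $\nu_p\le12$;
\item $L$ is nef and $H+L$ is ample.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply \ref{curves}(a) to $j$ and to the points $p$ with $\nu_p>0$, and let $\bar p$
be the resulting sections. Since $j$ is regular, $J=-\min(\dv a^3,\dv b^2)$ is a
Cartier divisor and $a^3,b^2$ generate $\cO(J)$. Define $L$ by
\[
12L=J+\sum\nu_p\,\bar p .
\]
It extends $L_\eta$, and it becomes integral when we adjoin $t^{1/12}$. Conditions
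(1) and (2) hold by Lemma~\ref{twelve}, and they imply that $L$ is nef.

Suppose that a component $C$ has $(H+L)\cdot C\le0$. It is not the whole fibre,
since $h+d>0$. So it is a smooth rational curve that meets the rest in one or two
points, and $j$ is constant on it if $\epsilon=3$. Contract it. We check that (1)
and (2) persist.

If there are two points, then $L\cdot C=0$. One of $a^3,b^2$ then generates
$\cO(12L)$ along $C$, and hence at the new node. If there is one point, then
$L\cdot C\le1$, and $C$ goes to a smooth point $p$ of a component $C'$. The number
$12L\cdot C'$ is the degree of $j$ on $C'$ plus the sum of the $\nu_q$ for
$q\in C'$. The contraction raises it by $12L\cdot C$. Hence
$\nu_p=12L\cdot C\le12$. After finitely many contractions (3) holds.
\end{proof}

No further finite extension will be needed. The ring \eqref{ring} below commutes
with passage to the completed strict henselization, where all our assertions can be
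checked. So we assume that $R=k[[t]]$ with $k$ algebraically closed.

Recall that $e_n$ is the monomial in $x,y$ with a pole of order $n$ at infinity,
and that $e_1=0$. Define
\[
\pi:\ \cW=\Proj_\cC\bigoplus_{m\ge0}\ \bigoplus_{n=0}^m\cO(-nL)\,e_n
\longrightarrow\cC,
\]
and let $\cQ$ be the section at infinity.

\begin{lemma}\label{W}
The threefold $\cW$ is Cohen--Macaulay, $\cW_0$ is slc, and
$K_\cW=\pi^*(K_\cC+L)$. Near $\cQ$ we have $\dv e_n=-n(\cQ+\pi^*L)$ for $n\ne1$,
and $z\mapsto x/y$ defines an \'etale map to $\bV(L)$.
\end{lemma}

\begin{proof}
Away from the nodes $L$ is Cartier and $\cW$ is the usual Weierstrass model. There
the claims are Lemma~\ref{twelve} and the standard properties of that model.

Near a node, $\cC$ is \'etale locally the quotient of the regular surface
$\tilde u\tilde v=t$ by $\mu_\ell$, acting with weights $(1,-1)$. Accordingly
$\cW=\widetilde\cW/\mu_\ell$, where $\widetilde\cW$ is the usual Weierstrass model
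over that surface. By Proposition~\ref{prestable}(2) its fibres are smooth or
nodal. Its central fibre is therefore glued from two pairs like $(W',F')$ above,
and all the claims hold for $\widetilde\cW$. The action is free outside the fibre
over the node. At a general point of that fibre the stabilizer acts transversally
with weights $(1,-1)$, so $\cW_0$ is nodal in codimension one. The claims now
descend to the quotient, by \ref{slc} in the case of the slc property.
\end{proof}

Since $\pi_*\cO(m\cQ)=\bigoplus_{n\le m}\cO(-nL)e_n$, the section ring of the
log-canonical divisor $\pi^*(H+L)+\cQ$ is
\begin{equation}\label{ring}
\cR=\bigoplus_{m\ge0}\ \bigoplus_{i=0}^m S_{m,i}\,e_{m-i},
\qquad S_{m,i}=H^0(\cC,mH+iL).
\end{equation}
It is graded by $m$. We say that the summand with index $(m,i)$ has {\bf slope}
$i/m$. The stable model will be
\[
\cX=\Proj\cR .
\]

\section{The log-canonical ring}

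\subsection{Tails}

A {\bf tail} is a connected subcurve $T\subset\cC_0$ that meets the rest in a
single point $p_T$ and satisfies $(H+s_0L)\cdot T<0$. Since $L$ is nef, a tail is a
tree of smooth rational curves with $H\cdot T=-1$, and $j$ is constant on it if
$\epsilon=3$. Let $\ell_T$ be the thickness of $p_T$, and put
\[
d_T=L\cdot T,\qquad s_T=1/d_T .
\]
As $H+L$ is ample, we have $s_0<s_T<1$, and $s_T<s_{T'}$ for tails
$T'\subsetneq T$.

Two tails cannot cover $\cC_0$. Otherwise we would be in the rational case, with
$d\le d_T+d_{T'}<2/s_0=d$. Hence any two tails are nested or disjoint.

The {\bf root} of $T$ is its component through $p_T$. We say that $T$ is
{\bf attached} to the other component through $p_T$. A component $C$ that lies in
some tail is the root of exactly one tail $T$, and we put $s_C=s_T$. The remaining
components form the {\bf core}, and for them we put $s_C=s_0$. In either case, let
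$\widehat C$ be the union of $C$ and the tails attached to it. These tails have
$s_T>s_C$.

For $s_0<s\le1$, let $\cC^s$ be the nodal model obtained by contracting the tails
with $s_T\ge s$. Let $\cC^{s+}$ denote $\cC^{s+\delta}$ for small $\delta>0$. Thus
$\oC=\cC^{s_0+}$ is obtained by contracting all the tails.

\subsection{The Zariski decomposition}\label{zar}

For rational $s\in[s_0,1]$, put
\[
N(s)=\sum_T(1-sd_T)_+\,\ell_TT,\qquad P(s)=H+sL-N(s).
\]

\begin{lemma}\label{zariski}
For $s>s_0$, the divisor $H+sL$ is ample on $\cC^s$ and pulls back to $P(s)$. The
divisor $H+s_0L$ is nef on $\oC$ and pulls back to $P(s_0)$. Moreover
\[
S_{m,i}=H^0\bigl(\cC,mP(i/m)\bigr)\ \text{ if }\ i/m\ge s_0,
\qquad S_{m,i}=0\ \text{ if }\ i/m<s_0 .
\]
\end{lemma}

\begin{proof}
The divisor $\ell_TT$ has degree $-1$ on the root of $T$, degree $1$ on the
component to which $T$ is attached, and degree $0$ on all others. So
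$P(s)\cdot T=(sd_T-1)_+$ for every tail. For a component $C$ it follows that
\[
P(s)\cdot C=P(s)\cdot\widehat C-\sum_{T\text{ attached to }C}(sd_T-1)_+ .
\]
If $C$ lies in a tail, this vanishes for $s\le s_C$. Thus $P(s)$ has degree zero on
the contracted curves, and these curves support $N(s)$. This gives the assertions
about pull-backs.

On $[s_C,1]$ the first term is $(H+sL)\cdot\widehat C$, so $P(s)\cdot C$ is concave
there. It is positive at $s=1$, because $P(1)=H+L$. It is also nonnegative at
$s_C$. Indeed, for a core component its value there is $(H+s_0L)\cdot\widehat C$.
If this were negative, $\widehat C$ would meet the rest in at most one point. It
would then be a tail, which it is not, or the whole fibre, which has degree
$h+s_0d\ge0$. By concavity $P(s)\cdot C>0$ on $(s_C,1]$. This proves ampleness and
nefness.

If $\dv f+m(H+sL)\ge0$, then pushing forward and pulling back gives
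$\dv f+mP(s)\ge0$. The converse holds because $N(s)\ge0$. For $s<s_0$ the degree on
$\cC_\eta$ is negative.
\end{proof}

We now define a $\Delta$-scheme $\cB$, and put $\cC^{s_0}=\cB$.

In the stable case, the components of $\oC_0$ on which $H$ has degree zero form
chains of smooth rational curves. On them $j$ is constant if $\epsilon=3$. Let
$\cB$ be the nodal model obtained by contracting these chains. Then $H$ is ample on
$\cB$. This says that $\cB$ is Deligne--Mumford stable if $\epsilon=0$, and that
$j:\cB\to\bM_{1,1}$ is Kontsevich stable if $\epsilon=3$.

In the other two cases put $\cB=\Delta$. The nef divisor $K+s_0L$ on $\oC$ has
total degree zero, hence degree zero on every component. It is torsion on
$\cC_\eta$, so it is torsion on $\oC$ by \ref{curves}. Taking $s$ slightly above
$s_0$ in the lemma shows that $L$ is ample on $\oC$. In the rational case $K$ is
therefore negative on each component. So $\oC_0$ is one line, or two lines on each
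of which $L$ has degree $d/2$. In the elliptic case $K_{\oC}$ is trivial, and
$\oC_0$ is smooth or is a cycle of $N\ge1$ rational curves.

In all cases, and for all rational $s\in[s_0,1]$, a multiple of $P(s)$ is the
pull-back of an ample line bundle on $\cC^s$.

\subsection{Finite generation}

Adjoin an element $z$ with $z^{-2}=x$, and consider the bigraded ring
\[
\cS=\bigoplus_{0\le i\le m}S_{m,i}\,z^{i-m}=\cS^\ev\oplus\cS^\od,
\]
split according to the parity of the exponent of $z$. We have $e_n=z^{-n}$ for even
$n$, and $e_n=z^{-n}\cdot yz^3$ for odd $n\ge3$. Therefore
\begin{equation}\label{twist}
\cS^\ev\subset\cR\subset\cS^\ev\oplus yz^3\,\cS^\od,
\qquad (yz^3)^2=1+az^4+bz^6 .
\end{equation}
The second inclusion misses only the summands with $m-i=1$.

\begin{lemma}\label{fg}
The $R$-algebra $\cS^\ev$ is finitely generated, and $\cR$ is a finite module over
it. Hence $\cX$ is integral, flat and projective over $\Delta$.
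\end{lemma}

\begin{proof}
The numbers $s_T$ cut $[s_0,1]$ into finitely many intervals. On each of them $P$
is affine, with semiample values at the ends. So $\cS$ is finitely generated, by
Lemma~\ref{zariski} and \ref{curves}(b). The ring of invariants $\cS^\ev$ is then
finitely generated, and $\cS^\od$ is finite over it. Now apply \eqref{twist}.
\end{proof}

\section{The toric picture}

\subsection{Affine charts}

By Lemma~\ref{fg}, $\cX$ is covered by the charts $\Spec\cR_{(F)}$, where
$F=fz^{i-m}\in\cS^\ev$ and $0\neq f\in S_{m,i}$. Let $s=i/m$ be the slope. Let
$U\subset\cC$ be the complement of the effective divisor $\dv f+mP(s)$. It is the
preimage of an affine open subset of $\cC^s$. Write
\[
A=\cS_{(F)}=\bigoplus_{n\in\ZZ}A_nz^n,
\qquad A_n=\bigcup_c f^{-c}S_{cm,\,ci+n}.
\]
For large $c$ we have $cmP(s+\frac{n}{cm})=cmP(s)+nP'$, where $P'$ is the right
derivative at $s$ if $n>0$ and the left derivative if $n<0$. Hence
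$A_n=H^0(U,nP')$. By Lemma~\ref{zariski}, the two derivatives are the pull-backs of
$L$ from $\cC^{s+}$ and from $\cC^s$. So $\Spec A_0$ is open in $\cC^s$, and over
this open set
\begin{equation}\label{An}
A_n=H^0(\cC^{s+},nL)\quad(n>0),\qquad A_n=H^0(\cC^{s},nL)\quad(n<0).
\end{equation}
At the ends of the interval, this is to be read as $A_n=0$ for $n>0$ if $s=1$, and
$A_n=0$ for $n<0$ if $s=s_0$.

Three things follow at once.
\begin{enumerate}
\item[(a)] For $s=1$ the same computation gives
$\cR_{(F)}=\bigoplus_nH^0(U,-nL)e_n$. So the charts of slope $1$ form an open
subset $\cW\setminus\cQ\subset\cX$. Call its complement $\Gamma$.
\item[(b)] Each chart maps to $\Spec A_0\subset\cC^s$, and so to $\cB$. These maps
agree generically, so they define a morphism $\cX\to\cB$.
\item[(c)] The elements of slope greater than $s_0$ cut out a subscheme $\Sigma$.
It is covered by the charts of slope $s_0$, where it equals $\Spec A_0$. So
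$\Sigma$ is a section of $\cX\to\cB$.
\end{enumerate}

The next lemma shows that the coefficients $a$ and $b$ play no role along $\Gamma$.

\begin{lemma}\label{compare}
Every point $q\in\Gamma$ lies in a chart of some slope $s<1$ such that $(\cX,q)$ is
\'etale locally isomorphic to $\Spec A$ at a point where $A_nz^n$ vanishes for all
$n>0$. If $s>s_0$, then the image $p\in\cC^s$ of $q$ is the image of a tail $T$
with $s_T=s$.
\end{lemma}

\begin{proof}
Fix finitely many bihomogeneous generators of $\cS^\ev$. Among those that do not
vanish at $q$, let $F$ have the largest slope $s$. Then $s<1$, and all
bihomogeneous elements of larger slope vanish at $q$. So $A_nz^n$ vanishes at $q$
for even $n>0$.

Since $s<1$, the summands missed in \eqref{twist} are recovered on inverting $F$.
Thus
\[
A=A^\ev\oplus A^\od,\qquad \cR_{(F)}=A^\ev\oplus yz^3A^\od .
\]
The element $\theta=(yz^3)^2=1+az^4+bz^6$ lies in $A^\ev$, because $a\in A_4$ and
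$b\in A_6$, and it equals $1$ at $q$. The two algebras become isomorphic over the
\'etale extension $A^\ev[\theta^{-1/2}]$. At the corresponding point the terms with
odd $n>0$ vanish too, since their squares do.

Finally, suppose that $s>s_0$ and that $p$ is not the image of such a tail. Then
$\cC^{s+}=\cC^s$ near $p$. By \eqref{An}, $A_{12}A_{-12}$ contains a function that
is nonzero at $p$. This contradicts the vanishing of $A_{12}z^{12}$ at $q$.
\end{proof}

\subsection{The cones}

\begin{proposition}\label{cones}
The set $\Gamma$ is the union of $\Sigma$ and finitely many curves in $\cX_0$. In
the stable case, over the smooth locus of $\cB\to\Delta$, the threefold $\cX$ is
\'etale locally a line bundle along $\Sigma$, with $\Sigma$ as zero section. At
every other point of $\Gamma$ it is \'etale locally isomorphic to one of the
following models.
\begin{enumerate}
\item[(I)] For a tail $T$, in slope $s_T$: the toric threefold with cone
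\[
\langle\,(1,0,0),\ (0,1,0),\ (1,\ell_T,-\ell_Td_T)\,\rangle .
\]
The first ray lies over the component to which $T$ is attached, and the last over
the root of $T$.
\item[(II)] For a node of $\cB_0$ in the stable case, in slope $0$: the toric
threefold with cone
\[
\langle\,(0,0,1),\ (1,c_0,\lambda_0),\ \dots,\ (1,c_{r+1},\lambda_{r+1})\,\rangle .
\]
The first ray is $\Sigma$. The others lie over the two branches $C_0,C_{r+1}$ and
over the chain $C_1,\dots,C_r\subset\oC_0$ between them, where $r\ge0$. The
$c_{i+1}-c_i$ are the thicknesses of the nodes, and the $\lambda_i$ are integers
with
\[
\frac{\lambda_{i+1}-\lambda_i}{c_{i+1}-c_i}
-\frac{\lambda_i-\lambda_{i-1}}{c_i-c_{i-1}}=L\cdot\widehat C_i>0
\qquad(1\le i\le r).
\]
\item[(III)] In the rational case, in slope $2/d$: the toric threefold with cone
\[
\langle\,(0,1,0),\ (0,-1,d),\ (1,0,0)\,\rangle
\]
if $\oC_0$ is one line. If $\oC_0$ has a node of thickness $\ell$, the cone has the
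further ray $(1,\ell,-\ell d/2)$.
\item[(IV)] In the elliptic case, in slope $0$: the normal cone
$\Spec\bigoplus_{n\ge0}H^0(\oC,nL)$. Its central fibre is slc. It has a simple
elliptic singularity if $\oC_0$ is smooth, and a degenerate cusp otherwise.
\end{enumerate}
\end{proposition}

Each model has a {\bf vertex} in its central fibre: the torus-fixed point in
(I)--(III), and the apex of the cone in (IV).

\begin{proof}
By Lemma~\ref{compare} it is enough to compute $A$ from \eqref{An} near a point
$p$.

Let $s=s_T$, let $p$ be the image of $T$, and let $C$ be the root of $T$. Near $p$
the map $\cC^{s+}\to\cC^s$ is the blow-up of $(u,t^{\ell_T})$, with exceptional
curve $C$. On the regular surface $\cC^s$ we may take $L=0$ near $p$, after
rescaling $z$. On $\cC^{s+}$ we have $L\cdot C=d_T$ and $C^2=-1/\ell_T$, so
\begin{equation}\label{Lnode}
L=-\ell_Td_T\,C\quad\text{near }C\subset\cC^{s+}.
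\end{equation}
Thus $A$ is generated over $A_0$ by the monomials $t^\alpha u^\beta z^n$ with
$\alpha,\beta\ge0$ and $\alpha+\ell_T\beta\ge n\ell_Td_T$. This is (I). The locus
over $p$ where the terms with $n>0$ vanish is the line $\Spec k[z^{-1}]$. For
$s=s_0$ the corresponding locus is $\Sigma$. This proves the first assertion.

Let $s=s_0$. Then $A=\bigoplus_{n\ge0}H^0(\oC,nL)z^n$ locally over $\cB$. In the
stable case this gives a line bundle over the smooth locus. Over a node we may take
$L=\sum\lambda_iC_i$ by \ref{toric}(b), and \eqref{cone} gives (II). The displayed
equation computes the degree of $L$ on $C_i\subset\oC$. It is positive because
$H\cdot\widehat C_i=0$ and $H+L$ is ample.

In the rational case $\oC$ is $\PP^1_\Delta$, or its blow-up along $(u,t^\ell)$ with
exceptional curve $C$. We may take $L=d\,\{u=\infty\}$, or
$L=d\,\{u=\infty\}-\frac{\ell d}2C$, respectively. Now \eqref{cone} gives (III),
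the generator $(0,0,1)$ being redundant.

In the elliptic case $\Spec A$ is obtained from $\bV(L)\to\oC$ by contracting the
zero section $Z$. Let $\cF_n=\cO(nL)|_{\oC_0}$. This is a torsion-free sheaf with
dual $\cF_{-n}$. Since $L$ is ample, $H^0(\cF_n)=0$ for $n<0$. Since $K_{\oC}$ is
trivial, Serre duality gives $H^1(\cF_n)=0$ for $n>0$. Therefore
\[
A/tA=\bigoplus_{n\in\ZZ}H^0(\cF_n)z^n .
\]
The right side is the ring of all functions on the complement of the vertex. So
$A/tA$ is $S_2$. The pair $(\bV(L)_0,Z_0)$ is locally a union of toric surfaces with
their full boundaries. If $\omega$ generates $\omega_{\oC_0}$, then
$\omega\wedge dz/z$ generates the log-canonical sheaf of this pair and is
logarithmic. It also generates the dualizing sheaf of $A/tA$, which is therefore
Gorenstein and slc. The contracted curve $Z_0\simeq\oC_0$ is a smooth genus one
curve or a cycle of rational curves, which gives the two types of singularity.
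\end{proof}

\begin{proposition}\label{isstable}
In the stable case, $(\cX\to\cB,\Sigma)$ is a stable pair or triple that extends
$(\cW_\eta\to\cC_\eta,\cQ_\eta)$. In the other two cases $\cX$ is a family of stable
surfaces, and $\cX_\eta$ is $\cW_\eta$ with $\cQ_\eta$ contracted.
\end{proposition}

\begin{proof}
In the stable case $\cX_\eta=\cW_\eta$ by the ampleness shown in \ref{generic}, and
$\Sigma_\eta=\cQ_\eta$. Put $D=\Sigma$. In the other cases $\cX_\eta$ is
$\cW_\eta\setminus\cQ_\eta$ together with the vertex of a normal cone over a rational
or elliptic curve. So it is the stated contraction, and it is slc. Put $D=0$.

By Lemma~\ref{W} and Proposition~\ref{cones}, $\cX$ is $S_2$, and outside a subset
of codimension two it is an open subset of $\cW$. For divisible $m$, the sheaves
\[
\cO_\cX(m)\qquad\text{and}\qquad
\cO\bigl(m(K_\cX+D+\epsilon j^*\cO(1))\bigr)
\]
agree on this open subset by the definition of $\cR$, and hence everywhere. So
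$K_\cX+D$ is $\QQ$-Cartier, and the required ampleness holds.

The pair $(\cX_0,D_0)$ is slc away from $\Gamma$ by Lemma~\ref{W}, and in model (IV)
by Proposition~\ref{cones}. At the other points of $\Gamma$, the threefold is
\'etale locally toric and $\cX_0+D$ is a reduced invariant divisor. So
$(\cX,\cX_0+D)$ is log-canonical and $\cX_0$ is $S_2$. Moreover $\cX\to\Delta$ is
smooth at the generic points of $D_0$. By adjunction \cite[\S4.1]{K1},
$(\cX_0,D_0)$ is slc.
\end{proof}

\subsection{The components}

We recall La Nave's terminology \cite[\S5.3, \S7]{LN}.

\begin{definition}\label{types}
A {\bf standard} surface is an elliptic surface $\pi:W\to C$ with section $Q$, over
a smooth curve with marked points, of the following form. Away from the marked
points it has a Weierstrass equation with $\nu_p\le12$. Over each marked point it
is \'etale locally a cyclic quotient of a Weierstrass family of smooth or nodal
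cubics. The reduced fibres over these points are the {\bf stable or twisted} fibres.

Suppose that, over some of the marked points $p$, the surface near $Q$ is \'etale
locally toric with cone $\langle(0,1),(1,-d_p)\rangle$, where $d_p>0$. Here the
characters are $u^\beta z^n$, with $u$ a coordinate at $p$, and the ray $(0,1)$ is
$Q$. Inserting the ray $(1,0)$ at these points gives a {\bf log-standard} surface,
with exceptional curves $E_p$. The strict transforms of the fibres over these points
are its {\bf splices}. The other marked fibres are its {\bf scions}.

If $C=\PP^1$ and there are $N$ scions, then contracting $Q$ to a normal point gives
an {\bf $N$-pseudoelliptic} surface. It has {\bf type I} if $N=1$ and {\bf type II}
if $N=2$.
\end{definition}

The fan shows that $\dv z=Q-d_p\pi^*p$ on $W$. It also shows that $z$ is a morphism
to $\PP^1$ near $E_p$, and is not constant on $E_p$. Finally, $E_p^2=-1/d_p$, and the
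blow-up lowers $Q^2$ by $d_p$.

Let $C$ be a component of $\cC_0$. Normalize it, and mark the points over the nodes
of $\cC_0$. By the proof of Lemma~\ref{W}, the corresponding component of $\cW_0$
gives a standard surface $W_C$ over this curve, with $Q^2=-L\cdot C$.

Let $T$ be a tail attached to $C$. Near $p_T$ we have $\cC=\cC^{s_T+}$. So by
Lemma~\ref{W}, \eqref{cone} and \eqref{Lnode}, the cone of $\cW$ at the point of
$\cQ$ over $p_T$ is $\langle(0,0,1),(1,0,0),(1,\ell_T,-\ell_Td_T)\rangle$. The
surface $W_C$ is the divisor of $(1,0,0)$, so its cone is
$\langle(0,1),(1,-d_T)\rangle$. Let $Y_C$ be the log-standard surface obtained by
blowing up at all these points, and let $E_T$ be the exceptional curves. On $Y_C$ we
have
\begin{equation}\label{numbers}
-1<E_T^2=-1/d_T<0,\qquad Q^2=-L\cdot\widehat C .
\end{equation}

Since $\Gamma\cap\cX_0$ has dimension at most one, the components of $\cX_0$ are the
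closures $X_C$ of the images of the $W_C\setminus Q$.

\begin{proposition}\label{components}
The map $Y_C\dashrightarrow X_C$ is a morphism. If $C$ maps to a point of $\cB$, it
contracts $Q$ to the vertex of the corresponding model of slope $s_C$. It contracts
no other curve. The surface $X_C$ is isomorphic to $Y_C$, or to its contraction,
with two exceptions. Over a node of $C$, or of its image in $\cB$, two branches are
glued. At a degenerate cusp, the contraction is the normalization of $X_C$.
\end{proposition}

\begin{proof}
Take $m$ sufficiently divisible, so that $\cR_m$ embeds $\cX$ and $mP(s)$ is free
for $s=s_0$ and for every $s=s_T$. We need only look near $Q$. By Lemma~\ref{W}, a
section $fe_{m-i}$ of slope $s$ has divisor
\[
ms\,\cQ+\pi^*\bigl(mN(s)+M\bigr),\qquad M=\dv f+mP(s)\ge0,
\]
near $\cQ$. If $s<s_C$ it vanishes on $W_C$, since $N(s)$ contains $C$. If
$s\ge s_C$, it vanishes on $W_C$ at least along
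\begin{equation}\label{bound}
ms\,Q+m\sum_{T\text{ attached to }C}(1-sd_T)_+\,\pi^*p_T .
\end{equation}
For $s=s_C$ and for $s=s_T$, a general section attains this bound near any given
point.

Away from the $p_T$, every section is thus a regular multiple of a general section
of slope $s_C$. So the map is regular there. Near $p_T$, the bound \eqref{bound} is
the divisor of $u^mz^{ms}$ for $s_C\le s\le s_T$, and it increases with $s$ beyond
$s_T$. So every section is a regular multiple of $u^mz^{ms_C}$ where $z$ is regular,
and of $u^mz^{ms_T}$ where $1/z$ is regular. Both monomials occur, up to units of
$W_C$. Hence the map is regular along $E_T$, and is not constant on $E_T$.

On $Q$ only the sections of slope $s_C$ survive, and the map is given by
$|mP(s_C)|$. So $Q$ is contracted exactly when $P(s_C)\cdot C=0$. By \ref{zar}, this
means that $C$ maps to a point of $\cB$. At the image of $Q$ all the $A_nz^n$ with
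$n\neq0$ vanish, so the image is the vertex.

Over $\cW\setminus\cQ$ the last assertion is clear. Near $\Gamma$, the surface $Y_C$
or its contraction is normal, and is finite and birational over $X_C$. So there it
is the normalization of $X_C$. In the toric models the branches of $\cX_0$ are
normal. They belong to distinct components, except perhaps the first and the last in
(II). In (IV) the cone over a smooth curve is normal. This leaves only the stated
exceptions.
\end{proof}

From now on we name each $X_C$ after $Y_C$ or its contraction, disregarding these
exceptions. Since $\cW_0\setminus\cQ$ is open in $\cX_0$, the components are glued
along their marked fibres as they are in $\cW_0$. Over a node $p_T$, the scion on
the side of the root is glued to a splice. Over any other node, two scions are
glued.

\section{The stable reduction theorems}\label{theorems}

\subsection{Stable reduction of triples}

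\begin{theorem}\label{triples}
Let $(\cW_\eta\to\cC_\eta,\cQ_\eta,j)$ be a stable triple. After a finite extension
of $R$ it extends to a stable triple $(\cX\to\cB,\Sigma,j)$ with the following
properties.
\begin{enumerate}
\item The map $j:\cB\to\bM_{1,1}$ is Kontsevich stable.
\item Each component of $\cB_0$ is dominated by exactly one component of $\cX_0$.
It is log-standard, and its scions lie over the nodes of $\cB_0$.
\item The other components of $\cX_0$ are isotrivial pseudoelliptic surfaces of
type I or II. Those of type II form chains over the nodes of $\cB_0$, glued scion to
scion, and $\cX$ has the cone {\rm(II)} at the common point of a chain. Those of type
I form trees. The scion of each is glued to a splice of another component, and $\cX$
has the cone {\rm(I)} at its contracted section.
\item The exceptional curves of the toric blow-ups satisfy $-1<E^2<0$. The section
contracted on a component of type I satisfies $Q^2<-1$.
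\end{enumerate}
The extension is unique up to a unique isomorphism, and it is compatible with
further finite extensions of $R$.
\end{theorem}

\begin{proof}
Take $\epsilon=3$. By \ref{generic} we are in the stable case.
Proposition~\ref{isstable} gives the extension, and (1) was shown in \ref{zar}.

A component $C$ of $\cC_0$ is of one of three kinds. It may survive in $\cB$, and
then the scions of $Y_C$ lie over the nodes of $\cB_0$. It may belong to a chain
contracted by $\oC\to\cB$, and then $Y_C$ has two scions. Or it is the root of a tail
$T$, and then $Y_C$ has one scion, over $p_T$. In the last two cases $C$ is rational
and $j$ is constant on it. So (2) and (3) follow from Propositions~\ref{cones}
and~\ref{components}. Part (4) is \eqref{numbers}, since $L\cdot\widehat C=d_T>1$ for
the root of $T$.

Uniqueness is Theorem~\ref{separated}; it includes $\cB$, which is isomorphic to
$\Sigma$. A base change of a stable triple is stable, so uniqueness gives the last
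claim.
\end{proof}

\subsection{Stable reduction of pairs}

\begin{theorem}\label{pairs}
Let $g\ge2$ and let $(\cW_\eta\to\cC_\eta,\cQ_\eta)$ be a stable pair. After a finite
extension of $R$ it extends to a stable pair $(\cX\to\cB,\Sigma)$, where $\cB$ is
Deligne--Mumford stable. Parts {\rm(2)--(4)} of Theorem~\ref{triples} hold with the
word ``isotrivial'' removed. The extension is unique and is compatible with further
finite extensions.
\end{theorem}

\begin{proof}
Take $\epsilon=0$ in the preceding proof.
\end{proof}

\subsection{The rational base case}

Here the pair has a birational log-canonical model only if $d\ge3$, by
\ref{generic}.

\begin{theorem}\label{rational}
Let $\cW_\eta$ be slc, with $g=0$ and $d\ge3$. After a finite extension of $R$, the
contraction of $\cQ_\eta$ extends to a family $\cX$ of stable surfaces. The extension
is unique and is compatible with further finite extensions. The fibre $\cX_0$ has a
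central part, which is one of the following:
\begin{enumerate}
\item a $0$-pseudoelliptic surface with $Q^2=-d$;
\item two $1$-pseudoelliptic surfaces with $Q^2=-d/2$, glued along their scions.
\end{enumerate}
At the contracted section of the central part, $\cX$ has the cone {\rm(III)}. The
remaining components form trees of pseudoelliptic surfaces of type I, glued as in
Theorem~\ref{triples}(3). The inequalities of Theorem~\ref{triples}(4) hold.
\end{theorem}

\begin{proof}
Existence and uniqueness follow from Proposition~\ref{isstable} and
Theorem~\ref{separated}. By \ref{zar}, the core is one line with
$L\cdot\widehat C=d$, or two lines with $L\cdot\widehat C=d/2$. Since $\cB=\Delta$,
every section is contracted. Apply Propositions~\ref{cones} and~\ref{components}
and formula \eqref{numbers}.
\end{proof}

\subsection{The elliptic base case}

A surface of {\bf type $E_0$} is a log-standard surface over a smooth curve of genus
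one, with its section contracted. A surface of {\bf type $E_{I_N}$} is a cycle of $N$
log-standard surfaces over rational curves, glued scion to scion, with the cycle of
their sections contracted to a point.

\begin{theorem}\label{elliptic}
Let $\cW_\eta$ be slc, with $g=1$ and $d\ge1$. After a finite extension of $R$, the
contraction of $\cQ_\eta$ extends to a family $\cX$ of stable surfaces. The extension
is unique and is compatible with further finite extensions. The fibre $\cX_0$ has a
central part, which is of type $E_0$ with a simple elliptic singularity, or of type
$E_{I_N}$ with a degenerate cusp. The remaining components form trees of
pseudoelliptic surfaces of type I, glued as in Theorem~\ref{triples}(3). The
inequalities of Theorem~\ref{triples}(4) hold.
\end{theorem}

\begin{proof}
By \ref{zar}, the core is a smooth curve of genus one or a cycle of rational curves.
Argue as for Theorem~\ref{rational}, with model (IV) in place of (III).
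\end{proof}

\begin{remark}\label{printed}
We compare these statements with the printed ones. The cone (I) is the singular cone
of the flipped fan of \cite[Theorem 7.1.2]{LN}, in the coordinates of the remark that
follows it. The cone (II) corresponds to \cite[Theorem 7.2.1]{LN}. The inequalities
in Theorem~\ref{triples}(4) are what is called strict prestability there.

Three clauses of \cite[Theorems 8.1.1 and 8.2.1]{LN} need correction. Let $E$ be an
elliptic curve, and let $\cB$ be a family of genus two curves whose central fibre is
two lines meeting in three points. Then $E\times\cB$ is stable, both as a pair and as
a triple. Each component of its central fibre is isotrivial over a rational curve,
has three marked fibres, and has $Q^2=0$. So a dominating component need not have one
or two marked fibres, and it may be isotrivial over a rational curve. Also, the
condition $Q^2<-1$ must be confined to components attached at one point, as it is in
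\cite[\S5.3]{LN}.

For $g\le1$ we allow any number of splices on the central part, and two central
components meet according to (III) rather than (II). We have also dropped the
assumption, made in \cite{LN} for these two cases, that the generic triple is stable.
\end{remark}

\end{document}
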